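\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\ba}{\backslash}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\sg}{\bar g}
\newcommand{\pk}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Deletion-Contraction and Universality for the\\ Surface Tutte Polynomial in Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
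\maketitle

\begin{abstract}
We give a full deletion-contraction definition of the surface Tutte polynomial for graphs in arbitrary closed surfaces, orientable or not. The recursion runs over ribbon graphs whose vertices and faces may be any compact surfaces with boundary. We show that the packaged ribbon graphs of Moffatt and Thompson do not suffice, and that a term-by-term recursion must record all of the additional data. We also prove a universality theorem that assumes nothing about the form of the coefficients: every deletion-contraction relation with invertible coefficients that is solvable for all initial values is a rescaling of $U(G)=U(G\ba e)+U(G/e)$. As an application we obtain recursions for the numbers of local flows and tensions in every surface.
\end{abstract}

\section{Introduction}\label{s.intro}

Our starting point is the Tutte polynomial
\[T(G;x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}\]
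of a graph $G=(V,E)$ with rank function $r$. It can be computed by deleting and contracting edges until none is left. It is also \emph{universal}: up to a prefactor, it specialises to every suitably multiplicative graph parameter that obeys deletion-contraction relations for bridges, loops and ordinary edges~\cite{OW}. The numbers of nowhere-zero flows and tensions are the standard examples. As in~\cite{MT}, a deletion-contraction definition is called \emph{full} if it applies to every edge, and so terminates at edgeless objects.

\medskip

This paper concerns the same two properties for graphs in closed surfaces. Goodall, Krajewski, Regts and Vena~\cite{GKRV} introduced the \emph{surface Tutte polynomial} of an orientable ribbon graph in order to count local flows and tensions with values in a finite group. Goodall, Litjens, Regts and Vena~\cite{GLRV} extended it to all ribbon graphs. Its variables record the genus and the orientability of the components of subgraphs, and it specialises to the polynomials of Las~Vergnas~\cite{LV}, Bollob\'as and Riordan~\cite{BR} and Krushkal~\cite{Kr}.

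Moffatt and Thompson~\cite{MT} found a full deletion-contraction definition in the orientable case. Building on~\cite{HM,KMT}, they enlarged the domain to \emph{packaged ribbon graphs}, in which the vertices and the boundary components are partitioned into weighted blocks. Thompson~\cite{Th1,Th2} extended their recursion to non-orientable packaged ribbon graphs and gave a quasi-tree expansion. Minors and polynomials in pseudo-surfaces have since been developed further by Dunshee, Ellingham and Ellis-Monaghan~\cite{DEE}.

Two gaps remain. First, the variables of the packaged polynomial record only Euler genus, and the surface Tutte polynomial is recovered from it only for orientable ribbon graphs~\cite[Section~3.1]{Th2}. Second, the known universality theorems prescribe in advance how the coefficients may depend on the edge. In~\cite[Theorem~3.6]{MT} there are four coefficients in a fixed pattern. In the general theories of~\cite{KMT} and of Dupont, Fink and Moci~\cite{DFM}, each coefficient is a function of a single one-edge minor.

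Here we close both gaps. In Section~\ref{s.clad} we introduce \emph{clad ribbon graphs}, and in Section~\ref{s.poly} we define a polynomial for them that has a full deletion-contraction definition (Theorem~\ref{t.dc}). Our main result, Theorem~\ref{t.univ}, allows the coefficients of a relation to be units that depend in \emph{any} way on the graph and the edge. It shows that such a relation is solvable for all initial values only if it is a rescaling of $U(G)=U(G\ba e)+U(G/e)$. Its solutions are then normalised evaluations of one polynomial. The same holds for packaged minors of ribbon graphs (Corollary~\ref{c.univ}).

In Section~\ref{s.conn} we recover the surface Tutte polynomial of every ribbon graph, together with the packaged polynomial (Theorem~\ref{t.spec}). We then show that the larger domain is needed. No relation of the kinds considered in~\cite{DFM,KMT,MT} computes the surface Tutte polynomial on packaged ribbon graphs (Proposition~\ref{p.nogo}). Moreover, a recursion that computes it term by term must record all the data of a clad ribbon graph, in a sense made precise in Theorem~\ref{t.min}. Finally, in Section~\ref{s.flows} we count local flows and tensions recursively in all surfaces, and determine the groups for which packaged ribbon graphs are enough.

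Several ingredients come from earlier work. Huggett and Moffatt~\cite{HM0} allowed vertices to be surfaces in order to contract loops; we do this for vertices and faces together. Pairing a subgraph with its complementary subsurface is Krushkal's idea~\cite{Kr}. The question of which coefficients give a consistent recursion was studied for coloured graphs and matroids in~\cite{BR0,Za}. The proof of Lemma~\ref{l.cob} uses the arc surgery of Hatcher~\cite{Ha}.

\section{Clad ribbon graphs}\label{s.clad}

This section introduces our objects and their minors, first topologically and then in terms of finite data.

\subsection{A review of surfaces and ribbon graphs}

Surfaces are compact and piecewise linear, and may be disconnected or non-orientable. For a surface $S$ we write $k(S)$ for its number of components, $c(S)$ for its number of boundary circles and $\chi(S)$ for its Euler characteristic. We put $\omega(S):=k(S)-\chi(S)$. If $S$ is connected, its \emph{Euler genus} and \emph{signed genus} are
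\[\gamma(S):=2-\chi(S)-c(S),\qquad
\sg(S):=\begin{cases}\gamma(S)/2&\text{if $S$ is orientable,}\\ -\gamma(S)&\text{otherwise.}\end{cases}\]

A \emph{ribbon graph} $\bG=(V,E)$ is a surface obtained from a set $V$ of discs by attaching a set $E$ of disjoint bands along their ends. We refer to~\cite{EM} for deletion, contraction, the dual $\bG^*$ and the one-point join. For $A\subseteq E$ we write $A^c=E-A$ and $\bG|A=\bG\ba A^c$, and we omit the braces from singletons. A loop is \emph{non-orientable} if it forms a M\"obius band with its vertex.

\subsection{Clad ribbon graphs and their minors}

\begin{definition}
A \emph{clad ribbon graph} $G=(\Sigma,\V,E,\F)$ is a decomposition of a closed surface $\Sigma$ into two subsurfaces $\V$ and $\F$ and a finite set $E$ of pairwise disjoint discs, all with disjoint interiors, such that:
\begin{enumerate}
\item every component of $\V$ and of $\F$ has non-empty boundary;
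\item the boundary of each $e\in E$ consists of four arcs lying alternately in $\V$ and $\F$, called the \emph{ends} and the \emph{sides} of $e$ respectively.
\end{enumerate}
The elements of $E$ are the \emph{edges}. The components of $\V$ and $\F$ are the \emph{vertex regions} and \emph{face regions}. Clad ribbon graphs are considered up to homeomorphisms that respect this structure.
\end{definition}

Capping the boundary components of a ribbon graph $\bG$ with discs gives a clad ribbon graph $\widehat\bG$ in which all regions are discs.

\begin{definition}
\emph{Deletion}, \emph{contraction} and \emph{duality} are defined by
\[G\ba e:=(\Sigma,\V,E-e,\F\cup e),\quad G/e:=(\Sigma,\V\cup e,E-e,\F),\quad G^*:=(\Sigma,\F,E,\V).\]
\end{definition}

Operations on different edges commute, $(G\ba e)^*=G^*/e$, and $\Sigma$ never changes. For $A\subseteq E$ we put
\[G|A:=G\ba A^c,\qquad G_A:=G/A\ba A^c,\qquad \V_A:=\V\cup A,\qquad \F_A:=\F\cup A^c .\]
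Thus $G_A$ is the edgeless clad ribbon graph $(\Sigma,\V_A,\emptyset,\F_A)$. Let $\mu(e)$ and $\eta(e)$ be the numbers of vertex regions and of face regions that meet $e$. Attaching a band lowers the Euler characteristic by one, so
\begin{equation}\label{e.omega}
\omega(\V\cup e)=\omega(\V)+2-\mu(e),\qquad \omega(\F\cup e)=\omega(\F)+2-\eta(e).
\end{equation}

We shall also need to add edges. Take a properly embedded arc in $\F$ whose endpoints avoid the edges, and thicken it to a new edge $g$. This gives $G^+$ with $G^+\ba g=G$. If the arc cuts off a small disc that meets no edge of $G$, we call $g$ a \emph{trivial loop}. Dually, an arc in $\V$ gives $G^+$ with $G^+/g=G$, and if it cuts off such a disc we call $g$ a \emph{pendant edge}. Since $\V$ and $\F$ can be cut into discs along arcs, every clad ribbon graph is a minor of $\widehat\bH$ for some ribbon graph $\bH$.

\subsection{A combinatorial interpretation of clad ribbon graphs}\label{ss.comb}

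Discard $\F$, and replace $\V$ by one disc for each of its boundary circles. The result is the \emph{underlying ribbon graph} $\bG$ of $G$, and we call $G$ a \emph{cladding} of $\bG$. The boundary components of $\bG$ are the boundary circles of $\F$. Deletion, contraction and duality of $G$ induce the usual operations on $\bG$. Two claddings of $\bG$ are the same if they are related by a homeomorphism that fixes the edges, $\partial\V$ and $\partial\F$.

\begin{proposition}\label{p.data}
The claddings of $\bG$ correspond bijectively to the following data, chosen once for the vertices of $\bG$ and once for its boundary components:
\begin{enumerate}
\item a partition into blocks;
\item an integer for each block;
\item for each block whose integer is non-negative, an orientation of each of its circles, up to reversing all of them together.
\end{enumerate}
\end{proposition}

\begin{proof}
A block consists of the circles that bound one region, and its integer is the signed genus of that region. If the region is orientable, its circles receive the boundary orientation. All such data occur. Now take two connected surfaces of equal signed genus and a homeomorphism between their boundaries. By the classification of surfaces, it always extends if the surfaces are non-orientable. If they are orientable, it extends exactly when it takes a boundary orientation to a boundary orientation.
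\end{proof}

In these terms contraction works as follows, and deletion is dual to it. If $\mu(e)=2$, the two blocks merge and their Euler genera add. The new region is orientable when both old ones are, and their orientations are then matched across $e$. If $\mu(e)=1$, the Euler genus of the block increases by $0$, $1$ or $2$ according as $e$ is an orientable loop, a non-orientable loop or a non-loop of $\bG$. The region stays orientable exactly when its orientation extends across $e$.

A \emph{packaged ribbon graph}~\cite{MT,Th2} is a ribbon graph with partitions of its vertices and of its boundary components, and a weight in $\mathbb N_0$ on each block. Contracting an edge between two blocks merges them and adds their weights. Contracting an edge within a block increases its weight by one. Deletion is dual. Let $\pk G$ be the packaged ribbon graph obtained from $G$ by keeping the two partitions and giving the block of a region $S$ the weight $\omega(S)$. We call it the \emph{packaging} of $G$. By~\eqref{e.omega}, passing to the packaging commutes with deletion and contraction. Note that $\pk G$ determines $k(\V)$, $\chi(\V)$ and the number of boundary circles of each region.

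\section{A Tutte polynomial for clad ribbon graphs}\label{s.poly}

We define the polynomial by a state sum, derive its recursion, and then classify all recursions with invertible coefficients.

\subsection{Deletion-contraction}

\begin{definition}\label{d.T}
Let $G$ be a clad ribbon graph. In the variables $x$, $y$ and $x_i,y_i$ for $i\in\mathbb Z$, put
\[\T(G):=\sum_{A\subseteq E}x^{\omega(\F_A)-\omega(\F)}\,y^{\omega(\V_A)-\omega(\V)}
\prod_{S\text{ cpt.\ of }\F_A}x_{\sg(S)}\prod_{S\text{ cpt.\ of }\V_A}y_{\sg(S)}.\]
\end{definition}

The exponent of $y$ equals $|A|-k(\V)+k(\V_A)$. This is the nullity of the graph whose vertices are the vertex regions and whose edge set is $A$. The exponent of $x$ has the dual description. Replacing $G$ by $G^*$ interchanges the $x$-variables and the $y$-variables.

\begin{example}\label{x.B}
Consider three ribbon graphs, each with one vertex, two loops and one boundary component. In $\bB_1$ the loops are orientable and interlaced. In $\bB_2$ they are non-orientable and not interlaced. In $\bB_3$ an orientable loop is interlaced with a non-orientable one. The first lies in the torus and the other two lie in the Klein bottle. We have
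\begin{align*}
\T(\widehat\bB_1)&=x^2x_1y_0+2xyx_0y_0+y^2x_0y_1,\\
\T(\widehat\bB_2)&=x^2x_{-2}y_0+2xyx_{-1}y_{-1}+y^2x_0y_{-2},\\
\T(\widehat\bB_3)&=x^2x_{-2}y_0+xyx_0y_0+xyx_{-1}y_{-1}+y^2x_0y_{-2}.
\end{align*}
\end{example}

\begin{theorem}\label{t.dc}
For every edge $e$ of a clad ribbon graph $G$,
\[\T(G)=x^{2-\eta(e)}\,\T(G\ba e)+y^{2-\mu(e)}\,\T(G/e).\]
If $G$ is edgeless, then $\T(G)=\prod_{S\text{ cpt.\ of }\F}x_{\sg(S)}\prod_{S\text{ cpt.\ of }\V}y_{\sg(S)}$.
\end{theorem}

\begin{proof}
If $e\notin A$ then $G_A=(G\ba e)_A$. The corresponding terms of $\T(G)$ and $\T(G\ba e)$ therefore differ only by the factor $x^{\omega(\F\cup e)-\omega(\F)}$. If $e\in A$ then $G_A=(G/e)_{A-e}$, and the corresponding terms differ only by $y^{\omega(\V\cup e)-\omega(\V)}$. Now apply~\eqref{e.omega}. The edgeless case is the definition.
\end{proof}

\subsection{Universality}

In the spirit of Tutte's $V$-function~\cite{Tu}, take an indeterminate $z_X$ for each edgeless clad ribbon graph $X$ and put
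\[\Z(G):=\sum_{A\subseteq E}z_{G_A}.\]
Then $\Z(G)=\Z(G\ba e)+\Z(G/e)$ for every edge $e$, and $\T(G)$ is $x^{-\omega(\F)}y^{-\omega(\V)}$ times an evaluation of $\Z(G)$.

Let $R$ be a commutative ring. Suppose that units $a(G,e)$ and $b(G,e)$ of $R$ are assigned to every clad ribbon graph $G$ and every edge $e$ of $G$. We require only that they are invariant under homeomorphisms of the pair $(G,e)$. We ask for $R$-valued invariants $U$ such that
\begin{equation}\label{e.rel}
U(G)=a(G,e)\,U(G\ba e)+b(G,e)\,U(G/e)\qquad\text{for all $G$ and all $e\in E$.}
\end{equation}
The \emph{initial values} of $U$ are its values on edgeless clad ribbon graphs.

\begin{theorem}\label{t.univ}
The following are equivalent.
\begin{enumerate}
\item Relation~\eqref{e.rel} has a solution for every choice of initial values.
\item It has a solution for every choice of initial values $U(X)$ that depends only on $\pk X$.
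\item There is a unit-valued invariant $\phi$ such that, for all $G$ and $e$,
\[a(G,e)=\frac{\phi(G)}{\phi(G\ba e)},\qquad b(G,e)=\frac{\phi(G)}{\phi(G/e)}.\]
\end{enumerate}
When these hold, every solution is given by $U(G)=\phi(G)\,\Z(G)$ with $z_X=U(X)/\phi(X)$.
\end{theorem}

For comparison, the relations of~\cite[Theorem~3.6]{MT} are those in which $\phi$ is a monomial in four parameters with exponents $k(\V)$, $k(\F)$, $-\omega(\V)$ and $-\omega(\F)$.

The substance of the theorem is that (2) implies (3), and we assume (2) until its proof is complete. Let $M$ be the free $R$-module on the packagings of edgeless clad ribbon graphs. Applying (2) to indicator functions gives an $M$-valued solution $W$ of~\eqref{e.rel} with initial values $W(X)=\pk X$. Resolving the edges in any fixed order gives
\[W(G)=\sum_{A\subseteq E}u_A\,\pk{G_A}\]
for some units $u_A$. Since $\chi(\V_A)=\chi(\V)-|A|$, sets $A$ of different sizes give different basis elements. Hence the coefficients $\alpha(G)$ of $\pk{G_\emptyset}$ and $\beta(G)$ of $\pk{G_E}$ in $W(G)$ are units, and
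\begin{equation}\label{e.ab}
a(G,e)=\frac{\alpha(G)}{\alpha(G\ba e)},\qquad b(G,e)=\frac{\beta(G)}{\beta(G/e)}.
\end{equation}
Put $\rho:=\beta/\alpha$, which equals $1$ on edgeless graphs. For distinct edges $e$ and $f$, put
\[\kappa(G;e,f):=\frac{\rho(G)\,\rho(G/e\ba f)}{\rho(G/e)\,\rho(G\ba f)}.\]
We say that the pair $\{e,f\}$ is \emph{flat} in $G$ if $\kappa(G;e,f)=\kappa(G;f,e)=1$.

The dual coefficients $a^*(G,e)=b(G^*,e)$ and $b^*(G,e)=a(G^*,e)$ also satisfy (2). They have $\rho^*(G)=\rho(G^*)^{-1}$, and so $\kappa^*(G^*;f,e)=\kappa(G;e,f)^{-1}$. Any statement that we prove about flatness may therefore be dualised.

Our aim is to show that every pair is flat. This is not automatic, because the terms $W(G/e\ba f)$ and $W(G/f\ba e)$ can coincide. We shall add edges to $G$ so as to break this symmetry without affecting flatness.

\begin{lemma}\label{l.rules}
Let $e$, $f$ and, where it appears, $g$ be distinct edges of $G$.
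\begin{enumerate}
\item[(i)] If $\kappa(G;e,f)=1$, then $\{e,f\}$ is flat.
\item[(ii)] If $\pk{G_e}\ne\pk{G_f}$ or $\pk{G_{E-e}}\neq\pk{G_{E-f}}$, then $\{e,f\}$ is flat.
\item[(iii)] If $\{e,g\}$ is flat in $G$ and in $G\ba f$, then $\{e,f\}$ is flat in $G$ if and only if it is flat in $G\ba g$.
\item[(iv)] If $\{e,g\}$ is flat in $G$ and in $G/f$, then $\{e,f\}$ is flat in $G$ if and only if it is flat in $G/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e.ab}, the function $W'=W/\alpha$ satisfies $W'(G)=W'(G\ba e)+\frac{\rho(G)}{\rho(G/e)}W'(G/e)$. Resolving $e$ and then $f$ gives
\[W'(G)=W'(G\ba e\ba f)+\frac{\rho(G\ba e)}{\rho(G/f\ba e)}W'(G/f\ba e)+\frac{\rho(G)}{\rho(G/e)}W'(G/e\ba f)+\frac{\rho(G)}{\rho(G/e/f)}W'(G/e/f).\]
Subtract the same identity with $e$ and $f$ interchanged. For some units $u$ and $u'$ we obtain
\begin{equation}\label{e.mixed}
u\,\bigl(\kappa(G;e,f)-1\bigr)\,W(G/e\ba f)=u'\,\bigl(\kappa(G;f,e)-1\bigr)\,W(G/f\ba e).
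\end{equation}
Some coefficient of $W(G/f\ba e)$ is a unit, so (i) follows.

The element $W(G/e\ba f)$ is a combination of the $\pk{G_A}$ with $e\in A\subseteq E-f$. Exactly one of these sets has size $1$, and exactly one has size $|E|-1$. Hence $\pk{G_e}$ and $\pk{G_{E-f}}$ have unit coefficients in $W(G/e\ba f)$. The first can occur in $W(G/f\ba e)$ only if it equals $\pk{G_f}$, and the second only if it equals $\pk{G_{E-e}}$. Comparing coefficients in~\eqref{e.mixed} and using (i) proves (ii).

Finally, the definition of $\kappa$ gives
\begin{align*}
\kappa(G;e,f)\,\kappa(G\ba f;e,g)&=\kappa(G;e,g)\,\kappa(G\ba g;e,f),\\
\kappa(G;f,e)\,\kappa(G/f;g,e)&=\kappa(G;g,e)\,\kappa(G/g;f,e).
\end{align*}
Together with (i), these prove (iii) and (iv).
\end{proof}

\begin{lemma}\label{l.flat}
Every pair of edges in every clad ribbon graph is flat.
\end{lemma}

\begin{proof}
Call $e$ a \emph{bridge} if $k(\V_{E-e})>k(\V_E)$, and a \emph{cobridge} if it is a bridge of $G^*$. Both properties survive the deletion or contraction of other edges. Pendant edges are bridges, and trivial loops are cobridges.

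\smallskip\noindent\emph{Step 1: a bridge $e$ is flat with every edge $f$.}
Let $P$ and $Q$ be the two vertex regions that meet $e$. Add a trivial loop $g$. Then $k(\V\cup e)<k(\V\cup g)$, whether or not $f$ is deleted, so $\{e,g\}$ is flat in both cases by Lemma~\ref{l.rules}(ii). By (iii), adding $g$ does not affect the flatness of $\{e,f\}$.

Add $N$ trivial loops to each of $P$ and $Q$, where $N>c(\V_{E-e})$, and let $E^+$ be the new edge set. One component of $\V_{E^+-f}$ contains $P$, $e$ and $Q$, and so has at least $2N$ boundary circles. In $\V_{E^+-e}$ the regions $P$ and $Q$ lie in different components, so every component has fewer than $2N$ boundary circles. By (ii), the pair $\{e,f\}$ is flat.

Dually, a cobridge is flat with every edge.

\smallskip\noindent\emph{Step 2: if $e$ meets two distinct vertex regions $P$ and $Q$, and $f$ does not meet both of them, then $\{e,f\}$ is flat.}
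A trivial loop is a cobridge, and it remains one when $f$ is deleted or contracted. By Step~1, (iii) and (iv), we may therefore add a trivial loop and then contract it without affecting the flatness of $\{e,f\}$. This gives its vertex region one more boundary circle.

Do this $N$ times to each of $P$ and $Q$, where $N$ exceeds the original value of $c(\V\cup f)$. Now $\V\cup e$ has a component with at least $2N$ boundary circles, while $\V\cup f$ has none. By (ii), the pair is flat.

\smallskip\noindent\emph{Step 3: the general case.}
Let $e$ and $f$ be distinct edges, and choose a side $s$ of $e$. Immediately beyond one endpoint of $s$, add a pendant edge $g$ that cuts a disc $D$ from the vertex region. This gives $G'$ with $G'/g=G$. As $g$ is a bridge of $G'$ and of $G'/f$, Step~1 and (iv) show that $\{e,f\}$ is flat in $G$ if and only if it is flat in $G'$.

Next take an arc in the face region that starts on $D$, runs alongside one side of $g$ and then alongside $s$, and ends just beyond the other endpoint of $s$. Thicken it to an edge $h$, giving $G''$ with $G''\ba h=G'$. The edge $h$ joins $D$ to another vertex region, and $e$ does not meet $D$. By Step~2, $\{e,h\}$ is flat in $G''$ and in $G''\ba f$. By (iii), $\{e,f\}$ is flat in $G'$ if and only if it is flat in $G''$.

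In $G''$ the side $s$ lies on a disc face region whose boundary contains one side of each of $e$, $g$ and $h$, and no other sides. So $e$ meets two distinct face regions, and $f$ misses one of them. By the dual of Step~2, $\{e,f\}$ is flat in $G''$.
\end{proof}

The next lemma does not use~\eqref{e.rel}. Its hypothesis is the main axiom for a norm in~\cite{DFM}.

\begin{lemma}\label{l.cob}
Let $\lambda$ be a unit-valued invariant such that $\lambda(G)=\lambda(G|A)\,\lambda(G/A)$ for all $G$ and all $A\subseteq E$. Then there is a unit-valued invariant $\theta$ of edgeless clad ribbon graphs such that $\lambda(G)=\theta(G_\emptyset)/\theta(G_E)$ for all $G$.
\end{lemma}

\begin{proof}
Fix a closed surface $\Sigma$ with components $\Sigma_1,\dots,\Sigma_r$, and let $\epsilon_i$ be the $i$th unit vector. For $m\in\mathbb Z_{>0}^r$, let $D_m$ be the edgeless clad ribbon graph whose face regions are discs, with $m_i$ of them in $\Sigma_i$. Up to homeomorphism there is exactly one way to add an edge across a disc in $\Sigma_i$. Contracting that edge gives $D_{m+\epsilon_i}$. Let $s_i(m)$ be the value of $\lambda$ on this one-edge graph.

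Adding one edge in $\Sigma_i$ and one in $\Sigma_j$ shows that $s_i(m)s_j(m+\epsilon_i)=s_j(m)s_i(m+\epsilon_j)$. There is therefore a unique function $\theta_0$ with
\begin{equation}\label{e.theta0}
\theta_0(1,\dots,1)=1,\qquad \theta_0(m)=s_i(m)\,\theta_0(m+\epsilon_i).
\end{equation}
By uniqueness, $\theta_0(m)$ depends only on $D_m$ and not on the numbering of the components.

Now let $X$ be any edgeless clad ribbon graph in $\Sigma$. An \emph{arc system} is a finite set $P$ of disjoint properly embedded arcs that cut $\F$ into discs. Thickening the arcs gives a clad ribbon graph $X^P$. Deleting all of its edges returns $X$, and contracting them all gives some $D_m$. Put
\[\theta(X,P):=\lambda(X^P)\,\theta_0(m).\]
This is unchanged by isotopy of $P$. Adding an arc in $\Sigma_i$ to $P$ gives another arc system. By the hypothesis on $\lambda$ it multiplies $\lambda(X^P)$ by $s_i(m)$, and it replaces $m$ by $m+\epsilon_i$. By~\eqref{e.theta0}, the value $\theta(X,P)$ is again unchanged.

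We claim that $\theta(X,P)=\theta(X,Q)$ for any two arc systems. Put them in general position and induct on the number of crossings. If there are none, both extend to the arc system $P\cup Q$. Otherwise, follow an arc of $Q$ that meets $P$ from one of its endpoints to its first crossing, which lies on some $p\in P$. Call this initial segment $q$. The crossing divides $p$ into two halves. Join each half to $q$, and push the two resulting arcs slightly off $p\cup q$, to obtain disjoint arcs $p'$ and $p''$ that miss $P$.

Then $P\cup\{p',p''\}$ is an arc system. One of its discs is a hexagon containing $q$, on whose boundary each of $p$, $p'$ and $p''$ appears once. Removing $p$ glues this hexagon to a different disc. Hence $P'=(P-p)\cup\{p',p''\}$ is an arc system, and $\theta(X,P')=\theta(X,P)$. As $P'$ has one fewer crossing with $Q$, the claim follows. We write $\theta(X)$ for the common value.

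Finally, given $G$, add edges in its face regions until they are all discs. This gives $G'$ with $G'|E=G$. Now $G'$ arises from an arc system of $G_\emptyset$, and $G'/E$ arises from an arc system of $G_E$. Both contract to the same $D_m$. Therefore
\[\theta(G_\emptyset)=\lambda(G')\,\theta_0(m)=\lambda(G)\,\lambda(G'/E)\,\theta_0(m)=\lambda(G)\,\theta(G_E).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.univ}]
If (3) holds, then~\eqref{e.rel} says that $U/\phi$ satisfies the relation with both coefficients equal to $1$. This gives (1) and the formula for $U$. Clearly (1) implies (2).

Assume (2). By Lemma~\ref{l.flat}, the ratio $\rho(G)/\rho(G/e)$ is unchanged when another edge is deleted. The ratio $\rho(G)/\rho(G/A)$ is a product of such ratios, so it is unchanged when $A^c$ is deleted. It therefore equals $\rho(G|A)/\rho(G_A)=\rho(G|A)$. Lemma~\ref{l.cob} now gives $\theta$ with $\beta(G)/\alpha(G)=\theta(G_\emptyset)/\theta(G_E)$. Put
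\[\phi(G):=\alpha(G)\,\theta(G_\emptyset)=\beta(G)\,\theta(G_E).\]
Deleting an edge does not change $G_\emptyset$, and contracting one does not change $G_E$. So (3) follows from~\eqref{e.ab}.
\end{proof}

Restrictions on the coefficients pass to $\phi$.

\begin{corollary}\label{c.univ}
Suppose that the conditions of Theorem~\ref{t.univ} hold.
\begin{enumerate}
\item If the coefficients depend only on $(\pk G,e)$, then $\phi$ can be chosen to depend only on $\pk G$. Thus the theorem also holds on the class of packaged ribbon graphs $\pk G$.
\item If $a(G,e)$ depends only on $G/(E-e)$ and $b(G,e)$ depends only on $G|e$, then we can take $\phi(G)=\theta_1(G_\emptyset)\,\theta_2(G_E)$ for some invariants $\theta_1$ and $\theta_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $\alpha$, $\beta$ and $\rho$ depend only on the packaging, by~\eqref{e.ab}. It remains to show this for $\theta(X)$, and we induct on $\omega(\F)$. If every face region is a disc, it follows from~\eqref{e.theta0}.

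Otherwise, choose a non-separating arc in a face region $S$ that is not a disc, as follows. If $c(S)\geq2$, join two of its circles. If $c(S)=1$ and $\gamma(S)\ge2$, take an arc that thickens to an orientable loop. Such an arc exists because $S$ has a one-holed torus or Klein bottle as a boundary connected summand. If $S$ is a M\"obius band, take the arc that thickens to a non-orientable loop. Let $Y$ be the resulting graph, with edge $e$. In each case $\pk Y$ is determined by $\pk X$ and the chosen circles. Since $\theta(X)=\rho(Y)\theta(Y/e)$ and $Y/e$ has smaller $\omega(\F)$, the induction is complete.

For (2), the ratio $\beta(G)/\beta(G/e)$ is unchanged by deleting another edge. As for $\rho$, it follows that $\beta$ satisfies the hypothesis of Lemma~\ref{l.cob}. Dually, so does $\alpha$. Write $\beta(G)=\theta_1(G_\emptyset)/\theta_1(G_E)$ and $\alpha(G)=\theta_2(G_E)/\theta_2(G_\emptyset)$, and apply~\eqref{e.ab}.
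\end{proof}

No step above changes $\Sigma$, so the theorem and its corollary remain true if only orientable surfaces are allowed. The coefficients do have to be invertible. For instance, put $a=1$, let $b(G,e)$ be an arbitrary function of $G|e$ when $\chi(\V)=0$, and put $b(G,e)=0$ otherwise. Then $U(G)=U(G_\emptyset)+\sum_{e}b(G,e)U(G_e)$ solves~\eqref{e.rel} for all initial values.

\section{Connections with other topological Tutte polynomials}\label{s.conn}

We now relate $\T$ to the earlier polynomials, and then show that its domain cannot be made smaller.

\subsection{The surface and packaged Tutte polynomials}

The \emph{surface Tutte polynomial}~\cite{GLRV} of a ribbon graph $\bG$ is
\[\Tt(\bG):=\sum_{A\subseteq E}x^{n(\bG^*|A^c)}y^{n(\bG|A)}\prod_{S\text{ cpt.\ of }\bG^*|A^c}x_{\sg(S)}\prod_{S\text{ cpt.\ of }\bG|A}y_{\sg(S)},\]
where $n$ denotes nullity. (In~\cite{GLRV} the first product is taken over the components of $\bG/A$, which are dual to those of $\bG^*|A^c$ and have the same signed genera.)

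The \emph{packaged surface Tutte polynomial}~\cite[Definition~3.1]{Th2} is the analogous sum in which $\bG|A$ is replaced by the graph with the vertex blocks as vertices and with edge set $A$. A component $K$ of that graph contributes $y_{\gamma(K)}$, where
\[\gamma(K):=2+e(K)-v(K)+\omega(K)-c(K).\]
Here $e(K)$ and $v(K)$ count the edges and vertices of $K$, $\omega(K)$ is its total weight, and $c(K)$ counts the boundary components of the corresponding ribbon subgraph. The $x$-variables are treated dually. In~\cite{MT} the indices are halved.

\begin{theorem}\label{t.spec}\leavevmode
\begin{enumerate}
\item For every ribbon graph $\bG$, orientable or not, $\Tt(\bG)=\T(\widehat\bG)$.
\item For every packaged ribbon graph there is a cladding $G$ of its ribbon graph such that its packaged surface Tutte polynomial is obtained from $\T(G)$ by a substitution of variables.
\end{enumerate}
\end{theorem}

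\begin{proof}
In $\widehat\bG$ the surfaces $\V_A$ and $\F_A$ are $\bG|A$ and $\bG^*|A^c$. This proves (1).

For (2), choose $N$ so that the finitely many indices occurring in the packaged polynomial are distinct modulo $N$. Span each block $B$, of weight $w$, by a connected surface of Euler genus congruent to $1+w-|B|$ modulo $N$. Its Euler characteristic is congruent to $1-w$. The components $K$ then correspond to the components $S$ of $\V_A$, with $c(S)=c(K)$ and $\chi(S)\equiv v(K)-\omega(K)-e(K)$. So $\gamma(S)\equiv\gamma(K)$, and $\sg(S)$ determines $\gamma(K)$. The same holds for the face regions, and the exponents of $x$ and $y$ are the same nullities in both polynomials.
\end{proof}

In particular, $\T$ yields every polynomial that is recovered from the packaged one in~\cite{MT,Th2}. Theorems~\ref{t.dc} and~\ref{t.spec} also remove the orientability hypothesis from~\cite[Theorem~4.5]{MT}.

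\begin{theorem}\label{t.full}
The surface Tutte polynomial of an arbitrary ribbon graph is computed by the full deletion-contraction relations of Theorem~\ref{t.dc}.
\end{theorem}

\subsection{Minimality of the domain}

Consider a relation on packaged ribbon graphs of the form
\begin{equation}\label{e.canon}
U(\pk G)=a\bigl(\pk G/(E-e)\bigr)\,U(\pk G\ba e)+b\bigl(\pk G|e\bigr)\,U(\pk G/e),
\end{equation}
where $a$ and $b$ are arbitrary functions with values in a commutative ring, not necessarily invertible. This is the form used in~\cite{DFM,KMT}, and it includes the relations of~\cite{MT,Th2}. We regard a ribbon graph as a packaged one with singleton blocks of weight zero.

\begin{proposition}\label{p.nogo}
Every solution of~\eqref{e.canon} satisfies $U(\bB_1)+U(\bB_2)=2U(\bB_3)$, where the $\bB_i$ are as in Example~\ref{x.B}. The surface Tutte polynomial does not.
\end{proposition}

\begin{proof}
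Let $P$ be an orientable loop on a vertex of weight $0$, with its boundary components forming one block of weight $1$. Define $Q$ in the same way from a non-orientable loop. Deleting an edge of $\bB_i$ leaves $P$ or $Q$, according to the type of the other loop. Contraction preserves the single boundary component. Hence contracting an orientable loop of $\bB_i$ gives $P^*$, and contracting a non-orientable one gives $Q^*$. Resolving $\bB_3$ at each of its two edges in turn, we find
\begin{align*}
U(\bB_1)&=a(P^*)U(P)+b(P)U(P^*), & U(\bB_2)&=a(Q^*)U(Q)+b(Q)U(Q^*),\\
U(\bB_3)&=a(Q^*)U(Q)+b(P)U(P^*), & U(\bB_3)&=a(P^*)U(P)+b(Q)U(Q^*).
\end{align*}
The two rows have the same sum. On the other hand, by Example~\ref{x.B},
\[\Tt(\bB_1)+\Tt(\bB_2)-2\Tt(\bB_3)=x^2y_0(x_1-x_{-2})+y^2x_0(y_1-y_{-2})\neq0.\qedhere\]
\end{proof}

One might still hope for a domain lying between packaged and clad ribbon graphs, for example one that adds only an orientability flag to each block. To rule this out we allow any domain at all.

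\begin{definition}
A \emph{termwise recursion} for $\Tt$ consists of:
\begin{enumerate}
\item a class of objects with finite edge sets, and commuting operations $X\ba e$ and $X/e$ that remove $e$ from the edge set;
\item coefficients $a(X,e)$ and $b(X,e)$, and values on the edgeless objects, all in a field containing the variables of $\Tt$;
\item for each ribbon graph $\bH$, an object $X(\bH)$ with the same edge set.
\end{enumerate}
We require that, in whatever order the edges of $X(\bH)$ are resolved, the branch that contracts $A$ and deletes $A^c$ contributes the term of $\Tt(\bH)$ indexed by $A$.
\end{definition}

Theorem~\ref{t.dc} is such a recursion. Some requirement of this kind is needed, since an unrestricted coefficient could simply be the answer.

Call a ribbon graph \emph{saturated} if, in both it and its dual, any two vertices are adjacent and every vertex has a non-orientable loop. Saturated ribbon graphs exist with any numbers $p\geq1$ of vertices and $q\ge1$ of boundary components. To see this, take a complete ribbon graph on $p$ vertices with a non-orientable loop at each vertex. Add edges between distinct boundary components until only one is left, and call the result $\bK_p$. A one-point join of $\bK_p$ and $\bK_q^*$ is then as required. Thus every instance of the data in Proposition~\ref{p.data} occurs on a saturated ribbon graph.

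\begin{theorem}\label{t.min}
Let $\bG$ be saturated, and let $G=\widehat\bH/C\ba D$ and $G'=\widehat{\bH'}/C'\ba D'$ be claddings of $\bG$. If
\[X(\bH)/C\ba D=X(\bH')/C'\ba D'\]
in some termwise recursion for $\Tt$, then $G$ and $G'$ are the same cladding. Thus every termwise recursion needs a different object for each cladding of $\bG$.
\end{theorem}

\begin{proof}
Resolve $C\cup D$ first in $X(\bH)$, and $C'\cup D'$ first in $X(\bH')$. From that point on the two computations coincide. So the ratio of the term of $\Tt(\bH)$ indexed by $C\cup A$ to the term of $\Tt(\bH')$ indexed by $C'\cup A$ is independent of $A\subseteq E(\bG)$.

These terms are monomials. Write $Y(S)$ for the product of $y_{\sg(S')}$ over the components $S'$ of a surface $S$. Comparing $A=e$ with $A=\emptyset$ shows that
\[r(e):=Y(\V\cup e)/Y(\V)\]
is the same for $G$ and $G'$. We read the data of Proposition~\ref{p.data} from $r$.

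Let $e$ join distinct vertices $u$ and $v$ of $\bG$. Then $r(e)$ has degree $0$ if $u$ and $v$ lie in the same block, and degree $-1$ otherwise. This determines the partition.

Let $e$ be a non-orientable loop at a vertex whose region is $S$. Then $r(e)=y_{-\gamma(S)-1}/y_{\sg(S)}$. There is no cancellation, because $\sg(S)\ge-\gamma(S)$. This determines the signed genera.

Let $e$ join distinct vertices $u$ and $v$ in one orientable region of genus $j$. Then $r(e)=y_{j+1}/y_j$ if the orientation of the region extends across $e$, and $r(e)=y_{-2j-2}/y_j$ otherwise. This determines the orientation of $v$ relative to that of $u$.

The face regions are recovered dually from the $x$-variables, by comparing $A=E-e$ with $A=E$. The last statement follows because every clad ribbon graph is a minor of some $\widehat\bH$.
\end{proof}

Some hypothesis on $\bG$ is necessary. For example, the terms of $\T$ do not record to which of two blocks an isolated vertex has been added.

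\section{Recursions for local flows and local tensions}\label{s.flows}

Let $\Gamma$ be a finite group, and let $\bH$ be a ribbon graph with an orientation chosen for each vertex. Label the half-edges with elements of $\Gamma$. The two labels on an edge are to be mutually inverse if the orientations at its ends extend across it, and equal otherwise. Such a labelling is a \emph{local $\Gamma$-flow} if the product of the labels in cyclic order around each vertex is the identity. It is \emph{nowhere-identity} if no label is the identity. The \emph{local $\Gamma$-tensions} of $\bH$ are the local $\Gamma$-flows of $\bH^*$.

Let $\psi$ range over the irreducible characters of $\Gamma$, and let $\nu(\psi)\in\{0,\pm1\}$ be the Frobenius--Schur indicator of $\psi$. For a connected surface $S$ with boundary, put
\[\zeta(S):=\begin{cases}
|\Gamma|^{-\chi(S)}\sum_\psi\psi(1)^{2-\gamma(S)}&\text{if $S$ is orientable,}\\[2pt]
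|\Gamma|^{-\chi(S)}\sum_\psi\nu(\psi)^{\gamma(S)}\psi(1)^{2-\gamma(S)}&\text{otherwise.}
\end{cases}\]
Extend $\zeta$ multiplicatively over components. By~\cite[Section~4]{GLRV}, the number of local $\Gamma$-flows of $\bH$ is $\zeta(\bH)$.

\begin{definition}
For a clad ribbon graph $G$, put
\[q_\Gamma(G):=\sum_{A\subseteq E}(-1)^{|A^c|}\zeta(\V_A),\qquad p_\Gamma(G):=q_\Gamma(G^*).\]
\end{definition}

\begin{theorem}\label{t.flow}
For every edge $e$ of a clad ribbon graph $G$,
\[q_\Gamma(G)=q_\Gamma(G/e)-q_\Gamma(G\ba e),\qquad p_\Gamma(G)=p_\Gamma(G\ba e)-p_\Gamma(G/e).\]
If $G$ is edgeless, then $q_\Gamma(G)=\zeta(\V)$ and $p_\Gamma(G)=\zeta(\F)$.

Moreover, if $G=\widehat\bH/C\ba D$, then $q_\Gamma(G)$ counts the local $\Gamma$-flows of $\bH$ that are the identity on $D$ and non-identity on every edge of $G$. In particular, $q_\Gamma(\widehat\bH)$ and $p_\Gamma(\widehat\bH)$ count the nowhere-identity local $\Gamma$-flows and $\Gamma$-tensions of $\bH$.
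\end{theorem}

\begin{proof}
The recursion for $q_\Gamma$ follows by splitting its defining sum according to whether $e\in A$, and the edgeless case is the definition. The local flows of $\bH$ that are the identity outside $C\cup A$ are the local flows of $\bH|(C\cup A)$. This ribbon graph is the surface $\V_A$ of $G$, so there are $\zeta(\V_A)$ of them. Inclusion-exclusion gives the interpretation of $q_\Gamma(G)$. The statements about $p_\Gamma$ follow by duality.
\end{proof}

Every intermediate term of the recursion is thus a count. For every type of edge, the relation says that the value on $e$ either is or is not the identity. We finish by determining when the cladding can be replaced by the packaging.

\begin{theorem}\label{t.amb}
The number of nowhere-identity local $\Gamma$-flows of all ribbon graphs is computed by a relation of the form~\eqref{e.canon} on their packaged minors if and only if every element of $\Gamma$ is conjugate to its inverse.
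\end{theorem}

\begin{proof}
The condition on $\Gamma$ holds exactly when all of its characters are real, that is, when $\nu(\psi)\neq0$ for all $\psi$. Suppose that it holds. Orientable surfaces have even Euler genus, so the second formula for $\zeta(S)$ is valid for every connected $S$. Then $\zeta(\V_A)$ depends only on $\pk{G_A}$, and so $q_\Gamma(G)$ depends only on $\pk G$. Theorem~\ref{t.flow} gives the required relation.

Conversely, consider $q_\Gamma(\widehat\bB_1)+q_\Gamma(\widehat\bB_2)-2q_\Gamma(\widehat\bB_3)$. The terms with $A\ne E$ cancel, leaving
\[\zeta(\bB_1)+\zeta(\bB_2)-2\zeta(\bB_3)=|\Gamma|\sum_\psi\bigl(1-\nu(\psi)^2\bigr).\]
If a relation~\eqref{e.canon} exists, this vanishes by Proposition~\ref{p.nogo}. Hence $\nu(\psi)\ne0$ for all $\psi$.
\end{proof}

\begin{example}
Let $\Gamma=\mathbb Z_3$. The values of $\zeta$ on the disc, the annulus, the M\"obius band, the one-holed torus and the one-holed Klein bottle are $1$, $3$, $1$, $9$ and $3$. Theorem~\ref{t.flow} gives
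\[q_\Gamma(\widehat\bB_1)=9-3-3+1=4,\qquad q_\Gamma(\widehat\bB_2)=3-1-1+1=2,\qquad q_\Gamma(\widehat\bB_3)=3-3-1+1=0.\]
Since $4+2\neq2\cdot0$, even nowhere-zero $\mathbb Z_3$-flows cannot be counted by a relation of the form~\eqref{e.canon} on packaged ribbon graphs.
\end{example}

\end{document}
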